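\documentclass[10pt]{article}

\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\Z}{\mathbb{Z}}

\newcommand{\mynewtheorem}[2]{\newtheorem{#1}{\indent #2}}
\mynewtheorem{lemma}{Lemma}
\mynewtheorem{theorem}{Theorem}
\newenvironment{myproof}[1][Proof]{\begin{proof}[\indent #1]}{\end{proof}}

\begin{document}

\title{\textbf{Leaper Embeddings and Short Chords}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract} Let $p$ and $q$ be distinct coprime positive integers. Beluhov proved that the largest square grid inside the $n \times n$ graph of the $(p, q)$-leaper has side $n + O(1)$ if $p + q$ is odd and $n/2 + O(1)$ if $p + q$ is even. The hard part is the upper bound in the even case, for which he developed a two-vector analogue of the universal chord theorem. We give a simpler proof which needs no such analogue. It rests on the observation that a path whose horizontal and vertical chords are all short must come close to two opposite corners of its bounding rectangle. \end{abstract}

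\section{Introduction} \label{intro}

An \emph{embedding} of one graph into another is an injection of vertices which sends edges to edges. Write $[n] = \{0, 1, \ldots, n - 1\}$, and let $\square_n$ be the \emph{grid graph} on $[n]^2$, whose edges join the pairs of points at distance $1$.

Fix distinct positive integers $p$ and $q$. The \emph{leaps} of the \emph{skew $(p, q)$-leaper} $L$ are the eight vectors $(\pm p, \pm q)$ and $(\pm q, \pm p)$; thus the chess knight is the $(1, 2)$-leaper. Joining two points whenever they differ by a leap gives the \emph{leaper graphs} $\mathcal{L}_n$ on $[n]^2$ and $\mathcal{L}_\Z$ on $\Z^2$. For coprime $p$ and $q$, the leaper is called \emph{free} if $p + q$ is odd and \emph{half-free} if $p + q$ is even.

How large a grid does $\mathcal{L}_n$ contain? For the knight, the question goes back to an olympiad problem and to an exercise of Knuth, both discussed in \cite{B}: for $n \ge 3$, there is room for $\square_{n - 2}$ but not for $\square_n$. Beluhov \cite{B} answered it for all skew leapers, up to an error $O_L(1)$ bounded in terms of $L$ alone.

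\begin{theorem}[Beluhov] \label{tf} For a free skew leaper $L$, the largest grid $\square_m$ which embeds into $\mathcal{L}_n$ has $m = n + O_L(1)$. \end{theorem}

\begin{theorem}[Beluhov] \label{thf} For a half-free skew leaper $L$, the largest grid $\square_m$ which embeds into $\mathcal{L}_n$ has $m = n/2 + O_L(1)$. \end{theorem}

We prove both theorems in full. Nearly all of the difficulty lies in the upper bound of Theorem \ref{thf}, and this is the part which we simplify. After a $45^\circ$ turn, it becomes a statement about the \emph{taxicab} norm $\|(x, y)\| = |x| + |y|$, in which parity plays no role.

\begin{theorem} \label{taxi} For any skew leaper $L$, every embedding of $\square_m$ into $\mathcal{L}_\Z$ has two vertices at taxicab distance at least $2m - 2(p^2 + q^2)(p + q + 1)$. \end{theorem}

We start as in \cite{B}, which contains the only earlier proof that we know of. An embedded grid is the sum of two paths, and there are two perpendicular vectors each of which must be missing from the differences of one of the paths. The hard case is that of a single path missing both. To handle it, \cite{B} shows that a connected figure whose chords include the diagonals of a convex quadrilateral must also have a side as a chord, up to translation. This lemma is iterated in a procedure resembling Euclid's algorithm, whose termination takes a case analysis. The resulting theorem on pairs of vectors is then applied to coverings of a lattice by zigzags.

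Our proof uses none of these steps. We notice instead that a lattice path which misses one horizontal lattice vector misses a whole interval of them, and therefore, by a classical lemma of Hopf, has no long horizontal chords at all. So in the hard case all horizontal and vertical chords are short, and the intermediate value theorem finishes the job. The decomposition into two paths, the splitting of slopes between them, the two resulting cases, and the constructions are all due to \cite{B}; we include their proofs to keep the paper self-contained.

Sections \ref{chord-i} and \ref{chord-ii} explain why chords are short and what follows from this. Section \ref{init} relates embeddings to paths, and half-free leapers to free ones. The lower bounds are in Section \ref{const} and the upper bound is in Section \ref{half}. Section \ref{further} closes with a remark on the error term.

\section{Short Chords I} \label{chord-i}

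We draw every path in the plane with straight edges. A \emph{chord} of a path is a segment joining two of its points, which need not be vertices. The \emph{width} and \emph{height} of a path are those of its axis-parallel bounding rectangle. A path \emph{misses} a vector if no two of its vertices differ by that vector.

We take one standard fact for granted: inside a closed rectangle, a curve from the left side to the right side meets every curve from the bottom to the top. (See, for instance, \cite{M}. If the rectangle degenerates to a segment, this is trivial.) The following lemma is due to Hopf \cite{H}. Its proof is also well known; compare \cite[Lemma 1]{B} and \cite[Lemma A.1]{EJ}.

\begin{lemma} \label{hopf} Let $a, b > 0$. A path with a horizontal chord of length $a + b$ also has one of length $a$ or one of length $b$. \end{lemma}

\begin{myproof} Let the path $F$ have bounding rectangle $[0, W] \times [0, H]$. As $F$ meets $F + (a + b, 0)$, their union contains a curve crossing $[0, W + a + b] \times [0, H]$ from left to right. The path $F + (a, 0)$ lies in this rectangle and joins its bottom to its top. So it meets $F$ or $F + (a + b, 0)$. \end{myproof}

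Thus the lengths which do not occur are closed under addition. It is a familiar fact that such a set contains all large numbers as soon as it contains an interval; see \cite[Section 1]{CI}. For lattice paths, we get an interval which does not depend on the path.

\begin{lemma} \label{short} Let $\bfa$ and $\bfb$ be integer vectors spanning a rhombus of side $\ell$ and area $h > 0$. Let $\alpha$ be a path with $m$ distinct vertices and with steps among $\pm \bfa$, $\pm \bfb$. If $\alpha$ misses $(h, 0)$, then: (i) Its horizontal chords are shorter than $h \lceil \ell \rceil$; and (ii) Its height is at least $m - h$. If $\alpha$ misses $(0, h)$, the same holds for its vertical chords and its width. \end{lemma}

\begin{myproof} By symmetry it is enough to treat $(h, 0)$. Translate $\alpha$ so that its vertices lie in $\Lambda = \Z\bfa + \Z\bfb$. Since $\Lambda$ has index $h$ in $\Z^2$, it contains $h\Z^2$, and the index of $h\Z^2$ in $\Lambda$ is $h^2/h = h$.

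(i) The lines through the points of $\Lambda$ parallel to $\bfa$ and to $\bfb$ cut the plane into rhombi. Just as in the square grid, two edges of this tiling without a common endpoint lie on opposite sides of the strip between some two consecutive parallel lines. Every such strip has width $h/\ell$. The paths $\alpha$ and $\alpha + (h, 0)$ run along edges of the tiling and share no vertex, so they are at Euclidean distance at least $h/\ell$.

Hence $\alpha$ has no horizontal chord with length in $[h, h + h/\ell)$. By Lemma \ref{hopf} and induction on $k$, it has none with length in
\begin{equation} \label{gaps} [kh, kh + kh/\ell), \qquad k = 1, 2, 3, \ldots \end{equation}
For $k \ge \ell$, this interval contains $[kh, (k + 1)h)$. So all lengths from $h \lceil \ell \rceil$ onwards are excluded.

(ii) At least $m/h$ vertices of $\alpha$ lie in one coset of $h\Z^2$. Their $y$-coordinates are congruent modulo $h$, and they are distinct because (\ref{gaps}) excludes every length $kh$. So the height of $\alpha$ is at least $h(m/h - 1) = m - h$. \end{myproof}

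\section{Short Chords II} \label{chord-ii}

Next we show that short chords push a path into two opposite corners.

\begin{lemma} \label{corner} Let $F$ be a path of width $W$ and height $H$ whose horizontal and vertical chords all have length at most $c$. Then two vertices of $F$ are at taxicab distance at least $W + H - 2c$. \end{lemma}

\begin{myproof} Let $[0, W] \times [0, H]$ be the bounding rectangle, and pick vertices $P = (0, y_P)$, $Q = (W, y_Q)$, and $T = (x_T, H)$. After a reflection in a vertical line, we may assume that $y_P \ge y_Q$. We claim that $P$ or $T$ is within taxicab distance $c$ of the corner $(0, H)$.

Suppose that $P$ is not, so that $y_P < H - c$. Walk along $F$ from $Q$ towards $T$, and stop on first reaching the vertical line through $T$. Since vertical chords have length at most $c$, we stop at height at least $H - c$. We started at height $y_Q \le y_P$, so we have visited a point $(x, y_P)$ with $x \ge x_T$. This point and $P$ span a horizontal chord. Hence $x_T \le x \le c$, which proves the claim.

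A half-turn about the centre of the rectangle exchanges the roles of $P$ and $Q$ and preserves our assumption on their heights. So some vertex is within taxicab distance $c$ of the corner $(W, 0)$, too. The two corners are at taxicab distance $W + H$, and the lemma follows. \end{myproof}

\section{Initial Observations} \label{init}

Both observations in this section come from \cite{B}. Call two paths \emph{compatible} if every nonzero vector is missed by at least one of them.

\begin{lemma} \label{sum} The embeddings of $\square_m$ into $\mathcal{L}_\Z$ are exactly the maps $(i, j) \mapsto A_i + B_j$, where $\alpha = A_0 A_1 \ldots A_{m - 1}$ and $\beta = B_0 B_1 \ldots B_{m - 1}$ are compatible paths in $\mathcal{L}_\Z$, each with $m$ distinct vertices. \end{lemma}

\begin{myproof} Let $(i, j) \mapsto P_{i, j}$ be an embedding. All leaps have the same length, so the four distinct images of the corners of a unit square form a rhombus. Thus $P_{i + 1, j} - P_{i, j}$ does not depend on $j$, and $P_{i, j} = A_i + B_j$ with $A_i = P_{i, 0}$ and $B_j = P_{0, j} - P_{0, 0}$.

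For any two paths in $\mathcal{L}_\Z$, the map $(i, j) \mapsto A_i + B_j$ sends edges to edges. Since $A_i + B_j = A_{i'} + B_{j'}$ is equivalent to $A_i - A_{i'} = B_{j'} - B_j$, this map is injective precisely when the paths are compatible. \end{myproof}

Now let $L$ be half-free, and let $L'$ be the skew leaper with $p' = |p - q|/2$ and $q' = (p + q)/2$. It is free, because $q' - p'$ and $q' + p'$ are the coprime odd numbers $p$ and $q$ in some order. The linear map
\[\varphi(x, y) = (x - y, x + y)\]
sends the leaps of $L'$ onto those of $L$. It is therefore an isomorphism from $\mathcal{L}'_\Z$ onto the subgraph of $\mathcal{L}_\Z$ induced by the points with even coordinate sum. No edge of $\mathcal{L}_\Z$ leaves this subgraph. The effect of $\varphi$ on distances is given by
\begin{equation} \label{norm} \max\{|x - y|, |x + y|\} = \|(x, y)\|. \end{equation}

\section{Constructions} \label{const}

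First let $L$ be free, say with $p$ odd and $q$ even. We use the path of \cite{B}, written in closed form. For $i \in [m]$, put
\[x_i = 2 \left\lfloor \frac{i}{2p} \right\rfloor + (i \bmod 2), \qquad y_i = \min_{k \in \Z} |i - 4pk|, \qquad A_i = (px_i, qy_i), \qquad B_i = (qy_i, px_i).\]

Both $x_i$ and $y_i$ change by $\pm 1$ at each step, so $x_i \equiv y_i \pmod 2$. The value of $x_i$ determines $\lfloor i/(2p) \rfloor$, and then $y_i$ determines $i$. Hence the $A_i$ and the $B_i$ form two paths in $\mathcal{L}_\Z$, each with $m$ distinct vertices.

To see that they are compatible, consider a common difference $(p\xi, q\eta) = (q\eta', p\xi')$, where each of $(\xi, \eta)$ and $(\xi', \eta')$ is a difference of two points $(x_i, y_i)$. From $p\xi = q\eta'$ we see that $\xi$ is even, and so $\eta$ is even. From $q\eta = p\xi'$ we see that $p \mid \eta$. Thus $2p \mid \eta$, and by symmetry $2p \mid \eta'$. It follows that $\xi = q\eta'/p$ is divisible by $4$.

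If $\eta \neq 0$, then $(\xi, \eta)$ joins a point with $y_i = 0$ to a point with $y_i = 2p$. But $x_i \equiv 0 \pmod 4$ at the former and $x_i \equiv 2 \pmod 4$ at the latter, contradicting $4 \mid \xi$. So $\eta = 0$. By symmetry $\eta' = 0$, and the common difference is zero.

Since $0 \le px_i \le m - 1 + p$ and $0 \le qy_i \le 2pq$, Lemma \ref{sum} embeds $\square_m$ into $\mathcal{L}_{m + p + 2pq}$. Together with the trivial bound $m \le n$, this proves Theorem \ref{tf}.

Now let $L$ be half-free and put $d = \lceil n/2 \rceil$. Taxicab distances in $[d]^2$ are at most $n - 1$, so by (\ref{norm}) a translate of $\varphi([d]^2)$ lies in $[n]^2$. Thus $\mathcal{L}_n$ contains a copy of $\mathcal{L}'_d$, and with it a grid of side $n/2 - O_L(1)$. This is the lower bound of Theorem \ref{thf}.

\section{The Upper Bound} \label{half}

\begin{myproof}[Proof of Theorem \ref{taxi}] Write the embedding as the sum of compatible paths $\alpha$ and $\beta$. It contains a translate of each. If one of them is straight, then its ends are at taxicab distance $(p + q)(m - 1) \ge 2m - 2$, and we are done.

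Otherwise, each path uses at least two of the four slopes $\pm p/q$, $\pm q/p$. By compatibility they share no slope, so each uses exactly two. Up to sign, their steps are divided in one of three ways, and in each of them the two pairs span rhombi of the same area $h \le p^2 + q^2$:
\[\begin{array}{c|c|c}
\text{one path} & \text{the other path} & h\\ \hline
(p, q),\ (-p, q) & (q, p),\ (-q, p) & 2pq\\
(p, q),\ (q, p) & (-p, q),\ (-q, p) & |p^2 - q^2|\\
(p, q),\ (-q, p) & (q, p),\ (-p, q) & p^2 + q^2
\end{array}\]

So Lemma \ref{short} applies to both paths with this $h$ and with $\lceil \ell \rceil \le p + q$. By compatibility, one of the paths, say $\alpha$, misses $(h, 0)$, and one of them misses $(0, h)$.

\smallskip

\emph{Case 1}. The path $\beta$ misses $(0, h)$. By Lemma \ref{short}, two vertices of $\alpha$ differ by a vector $\bfu$ with $|u_y| \ge m - h$, and two vertices of $\beta$ differ by a vector $\bfv$ with $|v_x| \ge m - h$. Both $\bfu + \bfv$ and $\bfu - \bfv$ are differences of vertices of the embedding. One of them has norm at least $2(m - h)$, since
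\[\|\bfu + \bfv\| + \|\bfu - \bfv\| \ge 2|v_x| + 2|u_y| \ge 4(m - h).\]

\emph{Case 2}. The path $\alpha$ misses $(0, h)$. By Lemma \ref{short}, its width and height are both at least $m - h$, and its horizontal and vertical chords are all shorter than $h(p + q)$. By Lemma \ref{corner}, two of its vertices are at taxicab distance at least $2(m - h) - 2h(p + q)$.

\smallskip

In either case, we have found a distance of at least $2m - 2h(p + q + 1)$, which suffices. \end{myproof}

Finally, let $L$ be half-free and let $\square_m$ be embedded into $\mathcal{L}_n$. Translate the embedding so that it contains the origin. Being connected, it now lies in the image of $\varphi$, and so it pulls back to an embedding into $\mathcal{L}'_\Z$. By (\ref{norm}), all taxicab distances in the latter are at most $n - 1$. We apply Theorem \ref{taxi} to $L'$, for which $p'^2 + q'^2 = (p^2 + q^2)/2$ and $p' + q' = \max\{p, q\}$, and obtain
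\begin{equation} \label{final} 2m \le n - 1 + (p^2 + q^2)(\max\{p, q\} + 1). \end{equation}
Thus $m \le n/2 + O_L(1)$, and Theorem \ref{thf} is proved.

\section{Further Work} \label{further}

We have made no attempt to optimise the constant hidden in $O_L(1)$. The one in (\ref{final}) is cubic in $\max\{p, q\}$. The constants in \cite{B} are left implicit, but the covering argument there gives a quadratic one, and the constructions lose at most a quadratic amount as well. What is the true order of the error as $p$ and $q$ grow? And for a fixed half-free leaper, with $m$ as large as possible, is $2m - n$ eventually periodic in $n$?

\begin{thebibliography}{9}

\bibitem{B} N. Beluhov, \emph{Leaper Embeddings}, 2025, arXiv:2503.18700.

\bibitem{CI} I. Ciudin and E. J. Iona\c{s}cu, \emph{Hopf Sets and the Universal Chord Theorem}, 2026, arXiv:2601.14120.

\bibitem{EJ} B. Espigule and D. Juher, \emph{Semialgebraic Interior Layers in Root Closures of Bounded-Height Integer Polynomials}, 2026, arXiv:2603.07397.

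\bibitem{H} H. Hopf, \emph{\"Uber die Sehnen ebener Kontinuen und die Schleifen geschlossener Wege}, Commentarii Mathematici Helvetici 9 (1936/37), 303--319.

\bibitem{M} R. Maehara, \emph{The Jordan Curve Theorem via the Brouwer Fixed Point Theorem}, American Mathematical Monthly 91 (1984), 641--643.

\end{thebibliography}

\end{document}
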